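\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{sct}[thm]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\WW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Resolving the $K(2)$-local sphere]{A short construction of the resolution of the $K(2)$-local sphere at the prime $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goerss, Henn, Mahowald and Rezk resolved $L_{K(2)}S^0$ at the prime $3$ by homotopy fixed point spectra of finite subgroups of the Morava stabilizer group. We give a short proof of their theorem. The underlying algebraic resolution is found without calculating the cohomology of the stabilizer group. We compare a resolution with its dual, and the comparison comes down to the fact that an element of $\FF_3[C_3]$ fixed by inversion is either a unit or a multiple of the norm. The tower is then built by taking cofibers, and no Toda bracket has to be calculated.
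\end{abstract}

\maketitle

Chromatic homotopy theory studies the sphere spectrum one prime and one height at a time. The piece of height $n$ is the localization $L_{K(n)}S^0$ at Morava $K$-theory. By work of Devinatz and Hopkins \cite{DH04}, it is the homotopy fixed point spectrum of the Morava stabilizer group $\GG_n$ acting on the Lubin-Tate spectrum $E_n$. At height one this description can be traded for a finite one: $L_{K(1)}S^0$ is the fiber of a self-map of the fixed points of a finite subgroup of $\GG_1$.

At height two and the prime $3$, the group $\GG_2$ has elements of order $3$, so its trivial module has no finite projective resolution. Goerss, Henn, Mahowald and Rezk \cite{GHMR} showed that a finite description exists all the same. It involves two finite subgroups, $G_{24}$ and $SD_{16}$, whose definitions are recalled in Section 1. Their resolution has become a standard tool for calculation, as in \cite{HKM}, and it is the model for the constructions at the prime $2$ in \cite{Bea}, \cite{BG} and \cite{BBH}.

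The proof in \cite{GHMR} has two halves. The first produces an exact sequence of modules over a subgroup $\GG_2^1\subset\GG_2$. It starts from Henn's calculation \cite{Henn98} of the mod $3$ cohomology ring of the Sylow subgroup of $\GG_2^1$, and it identifies the last module by means of a spectral sequence and cap products. Symonds \cite{Sym} later gave another proof of this half, which identifies the last module in a stable module category by way of the normalizer of a subgroup of order $3$. The second half realizes the maps topologically and examines Toda brackets of lengths three, four and five.

In this paper we give a proof that avoids the cohomology calculation, the stable module category and the examination of brackets. From now on $p=3$ and $E=E_2$. The result is the following (compare Theorems 0.1 and 5.4--5.6 of \cite{GHMR}).

\begin{thm}\label{main}
There is a sequence of $K(2)$-local spectra
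\begin{align*}
L_{K(2)}S^0\to E^{hG_{24}}&\to\Sigma^8E^{hSD_{16}}\vee E^{hG_{24}}
\to\Sigma^8E^{hSD_{16}}\vee\Sigma^{40}E^{hSD_{16}}\\
&\to\Sigma^{40}E^{hSD_{16}}\vee\Sigma^{48}E^{hG_{24}}\to\Sigma^{48}E^{hG_{24}}
\end{align*}
in which consecutive maps compose to zero and every Toda bracket contains zero. It induces an exact sequence of Morava modules. If $A_0,\dots,A_4$ are the terms following $L_{K(2)}S^0$, the sequence refines to a tower
\[
L_{K(2)}S^0=T_4\to T_3\to T_2\to T_1\to T_0=E^{hG_{24}}
\]
in which $T_i\to T_{i-1}$ has fiber $\Sigma^{-i}A_i$.
\end{thm}

The main simplification is in Section 4. Knowing only a pair of generators for the Sylow subgroup of $\GG_2^1$, we write down a resolution of the right length in which one character and the last module are undetermined. By Poincar\'e duality its dual is again a resolution. An argument in the three-dimensional algebra $\FF_3[C_3]$ shows that a comparison map between the two is invertible in degree one, and this determines both unknowns. In Section 5 we realize the resolution for $\GG_2^1$ by three cofiber sequences. There is a single obstruction, and it lies in a zero group. The passage from $\GG_2^1$ to $\GG_2$ is formal.

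Several ingredients come from earlier work. The torsion-free subgroup $K$ of Section 1 is from \cite{Henn98}. The use of projective covers, the description of function spectra in Lemma \ref{function}, and the relevant gap in the homotopy of $E^{hC_3}$ are all in \cite{GHMR}. Beaudry \cite{Bea} counts generators at the prime $2$ using the homology of a Poincar\'e duality subgroup. Closest to Section 4 is the work of Henn, Karamanov and Mahowald \cite[\S3]{HKM}, who take the resolution as known and compare it with its dual to prove that it is self-dual. What appears to be new is that this comparison can be made first and used to construct the resolution. Building a resolution by successive cofibers and then identifying the last one is the approach of \cite{Henn07} and \cite{BG}.

No result of \cite{GHMR} is assumed. Apart from generalities on $E$, we quote three theorems, each of which is also an input to that paper: duality for $p$-adic analytic groups (Theorem \ref{lazard}), the Devinatz-Hopkins fixed point spectra (Theorem \ref{DH}), and the Hopkins-Miller spectral sequence for the group of order $3$ (Theorem \ref{HM}).

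\section{The Morava stabilizer group and its subgroups}

This section fixes notation and proves the two elementary facts about $\GG_2$ that we need. Let $\WW=W(\FF_9)$, with Frobenius $\phi$, and put
\[
\cO=\WW\langle S\rangle/(S^2=3,\ Sa=\phi(a)S),\qquad
\GG=\GG_2=\cO^\times\rtimes\langle\phi\rangle .
\]
The ring $\cO[1/3]$ is a quaternion division algebra over $\mathbb Q_3$, and $\phi$ acts on it as conjugation by $S$. Its reduced norm is $\det(a+bS)=a\phi(a)-3b\phi(b)$.

\begin{sct}
Let $G=\GG_2^1$ consist of the pairs $(x,\phi^e)$ with $\det x=\pm1$. Then $\GG=G\times Z$, where $Z=1+3\ZZ_3\cong\ZZ_3$ is central. Fix a topological generator $z$ of $Z$. The elements of $\cO$ of determinant $1$ that are congruent to $1$ modulo $S$ form a normal pro-$3$ subgroup $S_2^1$ of $G$.
\end{sct}

\begin{sct}
Let $\omega\in\WW$ be a primitive eighth root of unity. The elements $\omega$ and $\phi$ generate the semidihedral group $SD_{16}$, and $G=S_2^1\rtimes SD_{16}$. The elements $t=\omega^2$ and $\psi=\omega\phi$ generate a quaternion subgroup $Q_8$, which contains the central element $-1$. Let $\chi\colon SD_{16}\to\{\pm1\}$ be the character with kernel $Q_8$, so that $\chi(\omega)=\chi(\phi)=-1$. The element $s=-\frac12(1+\omega S)$ of $S_2^1$ satisfies
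\[
s^2+s+1=0,\qquad tst^{-1}=s^{-1},\qquad \psi s\psi^{-1}=s .
\]
We put $C_3=\langle s\rangle$ and $G_{24}=C_3\rtimes Q_8$.
\end{sct}

\begin{sct}
For $k\ge1$ let $F_k\subseteq S_2^1$ be the subgroup of elements $1+cS^k$ with $c\in\cO$. Reducing $c$ modulo $S$ gives a homomorphism $F_k\to\FF_9$ with kernel $F_{k+1}$. Let $K\subset S_2^1=F_1$ be the preimage of $\FF_3\subset\FF_9$. Since $s$ maps to $\omega\notin\FF_3$, we have $S_2^1=K\rtimes C_3$. Conjugation by $t$ acts as $-1$ on $F_1/F_2$, so $t$ normalizes $K$.
\end{sct}

\begin{lem}\label{group}
{\rm 1)} The group $G$ is topologically generated by $G_{24}$ and $\omega$.

{\rm 2)} The group $K$ is torsion-free.
\end{lem}

\begin{proof}
1) It suffices to show that the closed subgroup $H$ generated by $s$ and $\omega s\omega^{-1}$ is all of $S_2^1$. Let $V_k$ be $\FF_9$ for $k$ odd, and the line of elements of trace zero for $k$ even. The image of $F_k$ lies in $V_k$, because $\det(1+3^mc)\equiv1+3^m\tr(c)$ modulo $3^{m+1}$. So it is enough to show that $H\cap F_k$ maps onto $V_k$ for every $k$.

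For $k=1$ the two generators map to the basis $\omega,\omega^{-1}$. If elements of $F_1$ and $F_k$ have images $a$ and $b$, their commutator lies in $F_{k+1}$ and has image $ab^3-ba^{3^k}$. Fix $b\ne0$ in $V_k$ and let $a$ range over $\FF_9$. The expression is $ab^3-(ab^3)^3$ for $k$ odd and $-2ab$ for $k$ even. In both cases it takes every value in $V_{k+1}$, and the claim follows by induction.

2) An element $x=1+cS$ of order $3$ in a division algebra satisfies $(x-1)^2=-3x$. Dividing by $3$ and reducing modulo $S$ gives $c^4=-1$ in $\FF_9$, so $x\notin K$.
\end{proof}

\begin{thm}[Lazard, Serre; see {\cite[V.2]{Laz}}, \cite{Serre}, \cite{SW}]\label{lazard}
Let $H$ be a compact $p$-adic analytic group of dimension $d$, and let $R=\ZZ_p[[H]]$.

{\rm 1)} The ring $R$ is Noetherian. The group $\Ext^i_R(\ZZ_p,R)$ is zero for $i\ne d$. For $i=d$ it is $\ZZ_p$, with $H$ acting through the determinant of the adjoint representation {\rm(}or its inverse, according to convention{\rm)}.

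{\rm 2)} If $H$ is a torsion-free pro-$p$ group, then it has cohomological dimension $d$, and $H^*(H;\FF_p)$ is a Poincar\'e duality algebra of dimension $d$.
\end{thm}

The groups $G$ and $K$ have dimension $3$. Their Lie algebra consists of the quaternions of trace zero. The group $G$ acts on it through inner automorphisms of $\cO[1/3]$, and these have determinant $1$. Thus part 1) gives the trivial $G$-module $\ZZ_3$ in degree $3$, and part 2) applies to $K$.

\section{Morava modules and maps between fixed point spectra}

Here we collect what is needed to pass between algebra and topology. We work in the stable $\infty$-category of $K(2)$-local spectra. The group $\GG$ acts on $E$ through maps of commutative ring spectra \cite{GH}. On $E_*=\WW[[u_1]][u^{\pm1}]$, where $|u|=-2$, the element $\omega$ acts $\WW$-linearly with $u\mapsto\omega u$ and $u_1\mapsto\omega^2u_1$, while $\phi$ acts on $\WW$ and fixes $u$ and $u_1$ \cite{DH95}. In particular $-1$ acts on $E_{2k}$ by $(-1)^k$.

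Write $E_*X=\pi_*L_{K(2)}(E\wedge X)$. A \emph{Morava module} is a complete $E_*$-module with a continuous semilinear action of $\GG$. It is \emph{pro-free} if it is the completion of a free $E_*$-module. The functor $E_*$ detects equivalences of $K(2)$-local spectra \cite[\S8]{HS}. If $E_*X$ is pro-free, then $L_{K(2)}(E\wedge X)$ is a $K(2)$-local wedge of suspensions of $E$. The Kronecker pairing then gives a $\GG$-equivariant isomorphism
\begin{equation}\label{uct}
\pi_*F(X,E)\cong\Hom_{E_*}(E_*X,E_*).
\end{equation}

\begin{thm}[Devinatz-Hopkins \cite{DH04}]\label{DH}
For closed subgroups $H\subseteq\GG$ there are $K(2)$-local spectra $E^{hH}$, contravariantly functorial in the orbit $\GG/H$, with the following properties.

{\rm 1)} We have $E^{h\GG}\simeq L_{K(2)}S^0$, and for finite $H$ the spectrum $E^{hH}$ is the usual homotopy fixed point spectrum.

{\rm 2)} If $U_i$ is a decreasing sequence of open normal subgroups with trivial intersection, then $E^{hH}\simeq L_{K(2)}\hocolim_iE^{hU_iH}$.

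{\rm 3)} Pairing with the maps $E^{hH}\to E\xrightarrow{g}E$ gives a natural isomorphism of Morava modules $E_*E^{hH}\cong\Map^c(\GG/H,E_*)$, where $(g\varphi)(x)=g\varphi(g^{-1}x)$.
\end{thm}

Let $\Lambda=\ZZ_3[[G]]$. For a finitely generated $\Lambda$-module $M$ without $3$-torsion, define a Morava module
\[
\cE(M)=\Hom^c_{\ZZ_3}\bigl(\ZZ_3[[\GG]]\otimes_\Lambda M,\,E_*\bigr),
\]
with the action given by the same formula. The induced module is $\ZZ_3[[Z]]\,\widehat\otimes\,M$. It is profinite and torsion-free, hence a product of copies of $\ZZ_3$. Therefore $\cE(M)$ is pro-free, and $\cE$ preserves short exact sequences of such modules. For closed $H\subseteq G$ we have $E_*E^{hH}\cong\cE(\ZZ_3[[G/H]])$.

For a character $\lambda\colon SD_{16}\to\{\pm1\}$ let $P_\lambda=\Lambda\otimes_{\ZZ_3[SD_{16}]}\lambda$, with generator $e_\lambda$. Let $E^\chi$ be the summand of $E$ defined by the idempotent $\frac1{16}\sum_{h\in SD_{16}}\chi(h)h$. Applying this idempotent to $E_*E\cong\cE(\Lambda)$ gives $E_*E^\chi\cong\cE(P_\chi)$.

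\begin{lem}\label{shifts}
{\rm 1)} There are equivalences $\Sigma^8E^{hSD_{16}}\simeq E^\chi\simeq\Sigma^{40}E^{hSD_{16}}$.

{\rm 2)} The Morava modules $E_*\Sigma^{48}E^{hG_{24}}$ and $E_*E^{hG_{24}}$ are isomorphic.
\end{lem}

\begin{proof}
1) The group $SD_{16}$ acts by $\chi$ on the unit $v=\omega^2u^{-4}\in E_8$. So the composite $\Sigma^8E^{hSD_{16}}\to\Sigma^8E\xrightarrow{v}E\to E^\chi$ is an isomorphism on homotopy groups. The same argument applies to $v^5\in E_{40}$.

2) The product $\nu=\prod_{h\in G_{24}}hu$ is a $G_{24}$-invariant unit of degree $-48$. The function $g\mapsto g\nu$ is then a $\GG$-invariant unit in $\Map^c(\GG/G_{24},E_*)$, and multiplication by it is the isomorphism.
\end{proof}

\begin{lem}\label{hurewicz}
The functor $E_*$ gives a bijection from $[X,Y]$ to the set of maps of Morava modules $E_*X\to E_*Y$ in each of the following cases:

{\rm 1)} $E_*X$ is a pro-free Morava module and $Y=E^\chi$;

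{\rm 2)} $X=E^\chi$ and $Y=\Sigma^{48}E^{hG_{24}}$.
\end{lem}

\begin{proof}
Let $H$ be finite and $E_*X$ pro-free. Evaluation at the identity coset identifies maps of Morava modules $E_*X\to\Map^c(\GG/H,E_*)$ with $H$-equivariant $E_*$-linear maps $\ell\colon E_*X\to E_*$. The inverse sends $\ell$ to the map $x\mapsto(g\mapsto g\ell(g^{-1}x))$. By \eqref{uct}, the map in question for $Y=\Sigma^nE^{hH}$ is therefore the edge homomorphism
\[
\pi_{-n}F(X,E)^{hH}\to(\pi_{-n}F(X,E))^H
\]
of the homotopy fixed point spectral sequence. It is bijective if $H$ is trivial. It is also bijective if $X=E$: since $H$ acts freely on $\GG$, the dual of $\Map^c(\GG,E_*)$ is an induced $H$-module and has no higher cohomology. Both cases of the lemma follow, because $E^\chi$ is a retract of $E$.
\end{proof}

\begin{lem}\label{function}
Let $U\subseteq\GG$ be open and $H\subset\GG$ finite. Then $F(E^{hU},E^{hH})$ is the product, over the finitely many double cosets $HxU$, of the spectra $E^{hH_x}$ with $H_x=H\cap xUx^{-1}$.
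\end{lem}

\begin{proof}
By \eqref{uct}, $\pi_*F(E^{hU},E)$ is free over $E_*$ on the maps $x\colon E^{hU}\to E$ indexed by $\GG/U$. By functoriality $x$ factors through $E^{hH_x}$, so it lifts to $F(E^{hU},E)^{hH_x}$. It therefore extends to an $H$-equivariant map of $E$-modules $H_+\wedge_{H_x}E\to F(E^{hU},E)$. The sum of these maps over the double cosets is an isomorphism on homotopy groups. Now take homotopy fixed points for $H$.
\end{proof}

\section{A gap in the homotopy groups of fixed point spectra}

The goal of this section is Proposition \ref{gap}, which is where the suspension by $48$ matters. We deduce it from the spectral sequence for $C_3$ alone. That calculation is due to Hopkins and Miller; see \cite[\S2]{Nave}, \cite{GHM}, or \cite[\S2.4]{HMS}.

\begin{thm}[Hopkins-Miller]\label{HM}
In the spectral sequence $H^*(C_3,E_*)\Rightarrow\pi_*E^{hC_3}$, the quotient of $H^*(C_3,E_*)$ by the image of the transfer $E_*\to H^0(C_3,E_*)$ is
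\[
\FF_9[\alpha,\beta,\delta^{\pm1}]/(\alpha^2),
\]
where $\alpha$, $\beta$, $\delta$ have filtrations $1$, $2$, $0$ and lie in stems $3$, $10$, $6$. The transfers and the classes $\alpha$, $\beta$, $\delta^3$ are permanent cycles. All differentials follow multiplicatively from $d_5(\delta)=\alpha\beta^2\delta^{-3}$ and $d_9(\alpha\delta^2)=\beta^5\delta^{-6}$, which hold up to units in $\FF_9$.
\end{thm}

In positive filtration, the classes surviving $d_5$ are the $\beta^j\delta^{3k}$ and the $\alpha\beta^j\delta^k$ with $j\le1$ or $k\equiv2$ modulo $3$. After $d_9$ there remain only
\[
\alpha,\quad\alpha\delta,\quad\alpha\beta,\quad\alpha\beta\delta,\quad\beta,\quad\beta^2,\quad\beta^3,\quad\beta^4
\]
and their multiples by powers of $\delta^{\pm3}$. Modulo $18$ their stems are $3,9,13,1,10,2,12,4$. Hence
\begin{equation}\label{edge}
\begin{gathered}
\pi_nE^{hC_3}\to E_n\ \text{ has finite kernel for all $n$,}\\
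\text{and is injective for $n\equiv7,8$ modulo $18$.}
\end{gathered}
\end{equation}

\begin{prop}\label{gap}
If $H\subseteq\GG$ is a closed subgroup containing $-1$, then
\[
[\Sigma E^{hH},\Sigma^{48}E^{hG_{24}}]=0=[\Sigma^2E^{hH},\Sigma^{48}E^{hG_{24}}].
\]
\end{prop}

\begin{proof}
Let $L\subseteq G_{24}$ be a subgroup containing $-1$. Then $\pi_nE^{hL}$ is the group of $L$-invariants in $\pi_nE^{h(L\cap C_3)}$, and $(E_n)^L=0$ unless $4$ divides $n$. Since $-47\equiv7$ and $-46\equiv8$ modulo $18$, it follows from \eqref{edge} that
\[
\pi_{-47}E^{hL}=\pi_{-46}E^{hL}=0\qquad\text{and}\qquad\pi_{-45}E^{hL}\text{ is finite.}
\]
By Theorem \ref{DH} and Lemma \ref{function}, $F(E^{hH},E^{hG_{24}})$ is the homotopy limit of a tower of finite products of spectra $E^{hL}$. Each $L$ contains $-1$, as this element is central. A tower of finite groups has no $\lim^1$, so the Milnor sequence shows that $\pi_{-47}$ and $\pi_{-46}$ of the limit vanish.
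\end{proof}

\section{The algebraic resolution}

In this section we prove the following result, which is Theorem 4.1 of \cite{GHMR}. Only Section 1 is used.

\begin{thm}\label{alg}
There is an exact sequence of $\Lambda$-modules
\[
0\to\ZZ_3[[G/G_{24}]]\to P_\chi\to P_\chi\to\ZZ_3[[G/G_{24}]]\xrightarrow{\epsilon}\ZZ_3\to0,
\]
where $\epsilon$ is the augmentation.
\end{thm}

All modules below are finitely generated, since $\Lambda$ is Noetherian. We call a module \emph{$K$-free} if it is free over the local ring $\ZZ_3[[K]]$. We write $H_i(K)=H_i(K;\FF_3)$ and $\ol M=\FF_3\otimes_{\ZZ_3[[K]]}M$. Both carry an action of $S_2^1/K=C_3$.

Each $P_\lambda$ is a summand of $\Lambda$, hence projective, and is free over $\ZZ_3[[S_2^1]]$ on $e_\lambda$. So it is $K$-free of rank $3$, and $\ol{P_\lambda}\cong\FF_3[C_3]$. Put $M_0=\ZZ_3[[G/G_{24}]]$, with generator $e_0$. As $K$ is torsion-free of index $48$ in $G$, the module $M_0$ is $K$-free of rank $2$.

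We first build a resolution in which a character $\lambda$ and a module $M_3$ are left undetermined.

\begin{lem}\label{partial}
The space $H_1(K)$ has dimension $2$. For some character $\lambda$ there is an exact sequence
\[
0\to M_3\to P_\lambda\to P_\chi\to M_0\xrightarrow{\epsilon}\ZZ_3\to0
\]
in which $M_3$ is $K$-free of rank $2$.
\end{lem}

\begin{proof}
Let $N_1$ be the kernel of $\epsilon$. The element $(1-\omega)e_0$ is fixed by $Q_8$ and negated by $\omega$, so it defines a map $P_\chi\to N_1$. The cokernel of $P_\chi\to M_0$ is generated by a class fixed by $G_{24}$ and $\omega$, hence by all of $G$ (Lemma \ref{group}). So $P_\chi\to N_1$ is onto. Let $N_2$ be its kernel.

Since $M_0$ is $K$-free, there is an exact sequence
\[
0\to H_1(K)\to\ol{N_1}\to\ol{M_0}\to\FF_3\to0,
\]
and so $\dim\ol{N_1}=\dim H_1(K)+1$. The pro-$3$ group $K$ has dimension $3$ and so is not procyclic; thus $\dim H_1(K)\ge2$. On the other hand $\ol{N_1}$ is a quotient of $\ol{P_\chi}\cong\FF_3[C_3]$. It follows that $\ol{P_\chi}\to\ol{N_1}$ is an isomorphism and that $H_1(K)$ is a two-dimensional submodule of $\FF_3[C_3]$. In particular $C_3$ acts nontrivially on $H_1(K)$.

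The long exact sequences for $\Tor$ now give isomorphisms of $C_3$-modules
\[
\ol{N_2}\cong\Tor_1^{\ZZ_3[[K]]}(\FF_3,N_1)\cong H_2(K)\cong H^1(K;\FF_3).
\]
The last is Poincar\'e duality, which is equivariant because $C_3$ can only act trivially on $H^3(K;\FF_3)=\FF_3$. So $\ol{N_2}$ is two-dimensional with nontrivial action, and its space of coinvariants $\FF_3\otimes_{\ZZ_3[[S_2^1]]}N_2$ is a line. The group $SD_{16}$ acts on this line by some character $\lambda$. As $16$ is prime to $3$, a generator of the line lifts to an element of $N_2$ on which $SD_{16}$ acts by $\lambda$. By Nakayama's lemma the resulting map $P_\lambda\to N_2$ is onto.

Its kernel $M_3$ is $K$-free because $K$ has cohomological dimension $3$. By Poincar\'e duality the Euler characteristic of $K$ is zero, so $M_3$ has rank $2-3+3=2$.
\end{proof}

Next we dualize. Let $M^*=\Hom_\Lambda(M,\Lambda)$, made into a left module by means of $g\mapsto g^{-1}$. Since $K$ has finite index, $\Lambda$ is coinduced from $\ZZ_3[[K]]$, and
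\[
\Ext^i_\Lambda(M,\Lambda)\cong\Ext^i_{\ZZ_3[[K]]}(M,\ZZ_3[[K]]).
\]
Hence, if $M$ is $K$-free, these groups vanish for $i>0$, the module $M^*$ is $K$-free of the same rank, and $M^{**}\cong M$.

Suppose $M$ is induced from a character $\mu\colon H\to\{\pm1\}$ of a finite subgroup, and put $\sigma=\sum_h\mu(h)h$. Then $M\cong\Lambda\sigma$ and $\Hom_\Lambda(M,\Lambda)=\sigma\Lambda$, so $M^*\cong M$. This applies to $M_0$, $P_\chi$ and $P_\lambda$.

By these remarks the dual of the complex in Lemma \ref{partial} computes $\Ext^*_\Lambda(\ZZ_3,\Lambda)$. By Theorem \ref{lazard} it is therefore another $K$-free resolution of the trivial module. It is the lower row of the following diagram.
\begin{equation}\label{compare}
\begin{CD}
M_3@>>>P_\lambda@>>>P_\chi@>>>M_0@>>>\ZZ_3\\
@VV{f_3}V@VV{f_2}V@VV{f_1}V@VV{f_0}V@|\\
M_0@>>>P_\chi@>>>P_\lambda@>>>M_3^*@>>>\ZZ_3
\end{CD}
\end{equation}

\begin{lem}\label{lift}
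There are $\Lambda$-linear maps $f_i$ making \eqref{compare} commute.
\end{lem}

\begin{proof}
To define $f_0$ we need a $G_{24}$-fixed element of $M_3^*$ that maps to $1$. The obstruction lies in $H^1(G_{24},N')$, where $N'$ is the kernel of $M_3^*\to\ZZ_3$. The modules $P_\lambda$ and $P_\chi$ are summands of the induced $G_{24}$-module $\Lambda$, so they have no higher $G_{24}$-cohomology. Shifting dimensions twice along the lower row gives
\[
H^1(G_{24},N')\cong H^3(G_{24},M_0)\subseteq H^3(C_3,M_0).
\]
The last group is zero. Indeed, $M_0$ is an inverse limit of permutation modules $\ZZ_3[X]$ on finite $C_3$-sets, these have no cohomology in odd degrees, and inverse limits of compact groups are exact. So $f_0$ exists. The maps $f_1$ and $f_2$ exist by projectivity, and $f_3$ is the restriction of $f_2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{unit}
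The map $f_1$ is an isomorphism, and $\lambda=\chi$.
\end{lem}

\begin{proof}
Write $f_1(e_\chi)=xe_\lambda$ with $x\in\ZZ_3[[S_2^1]]$. Equivariance gives
\begin{equation}\label{eigen}
hxh^{-1}=\chi(h)\lambda(h)\,x\qquad\text{for }h\in SD_{16}.
\end{equation}
The map $\ol{f_1}$ is multiplication by the image $\ol x$ of $x$ in $\FF_3[C_3]$. Both rows of \eqref{compare} are $K$-free resolutions of $\ZZ_3$, so $\ol{f_1}$ induces an isomorphism on subquotients isomorphic to $H_1(K)$. Hence $\ol{f_1}$ has rank at least $2$.

Now take $h=t$ in \eqref{eigen}. This element is a square, so $txt^{-1}=x$. It normalizes $K$ and inverts $s$, so $\ol x$ is fixed by inversion. That is,
\[
\ol x=a+b(1+s+s^2)\qquad\text{with }a,b\in\FF_3 .
\]
Multiplication by $1+s+s^2$ has rank $1$, so $a\ne0$. But $a$ is the augmentation of $x$ modulo $3$. Therefore $x$ is a unit in the local ring $\ZZ_3[[S_2^1]]$, and $f_1$ is an isomorphism. Applying the augmentation to \eqref{eigen} gives $\chi(h)\lambda(h)=1$ for all $h$.
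\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Since $f_1$ is onto, the image of $f_0$ contains $N'$. It also maps onto $M_3^*/N'=\ZZ_3$. So $f_0$ is a surjection between $K$-free modules of rank $2$, and is thus an isomorphism. Hence $M_3\cong M_3^{**}\cong M_0^*\cong M_0$. As $\lambda=\chi$, the sequence of Lemma \ref{partial} is the one required.
\end{proof}

\section{The tower}

We now realize the resolution, first for $G$ and then for $\GG$. Write it as $M_3\to M_2\to M_1\to M_0\to\ZZ_3$, and break it into short exact sequences
\[
0\to N_{i+1}\to M_i\to N_i\to0,\qquad i=0,1,2,
\]
with $N_0=\ZZ_3$ and $N_3=M_3$. Put
\[
I_0=E^{hG_{24}},\qquad I_1=I_2=E^\chi,\qquad I_3=\Sigma^{48}E^{hG_{24}} .
\]
By Section 2 we may fix isomorphisms $E_*I_i\cong\cE(M_i)$. The central element $z-1$ of $\ZZ_3[[\GG]]$ acts on induced modules, and so defines a natural endomorphism $\theta$ of the Morava modules $\cE(M)$.

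\begin{thm}\label{half}
There are cofiber sequences $X_i\xrightarrow{a_i}I_i\xrightarrow{b_i}X_{i+1}$ for $i=0,1,2$, with $X_0=E^{hG}$ and $X_3\simeq I_3$, which realize the exact sequences
\[
0\to\cE(N_i)\to\cE(M_i)\to\cE(N_{i+1})\to0 .
\]
The spectra $X_i$ and $I_i$ have self-maps realizing $\theta$, which form a self-map of each cofiber sequence.
\end{thm}

\begin{proof}
Let $a_0\colon E^{hG}\to E^{hG_{24}}$ be the natural map. It realizes $\cE(\epsilon)$, so its cofiber $X_1$ has $E_*X_1\cong\cE(N_1)$. By Lemma \ref{hurewicz}(1), the inclusion $\cE(N_1)\to\cE(M_1)$ is realized by a map $a_1$, whose cofiber $X_2$ has $E_*X_2\cong\cE(N_2)$. In the same way we obtain $a_2$ and its cofiber $X_3$, with $E_*X_3\cong\cE(M_3)$.

To identify $X_3$, use Lemma \ref{hurewicz}(2) to realize $\cE(M_2)\to\cE(M_3)$ by a map $g\colon I_2\to I_3$. The composite $ga_2b_1\colon I_1\to I_3$ induces zero on $E_*$, so it is null by the same lemma. Hence $ga_2\colon X_2\to I_3$ factors through $\Sigma X_1$. In the exact sequence
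\[
[\Sigma^2E^{hG},I_3]\to[\Sigma X_1,I_3]\to[\Sigma E^{hG_{24}},I_3]
\]
the outer groups vanish by Proposition \ref{gap}. So $ga_2$ is null, and $g$ factors through a map $X_3\to I_3$. Since $E_*b_2$ is onto, this map induces the identity of $\cE(M_3)$, and it is an equivalence.

It remains to construct the self-maps. On $X_0$ and $I_0$ take $z-1$, which commutes with $a_0$ by functoriality. On $I_1$ and $I_2$ take the maps realizing $\theta$ given by Lemma \ref{hurewicz}(1). Suppose we have a self-map of $X_i$ that realizes $\theta$ and commutes with $a_i$ up to homotopy. A choice of homotopy extends the square to a self-map of the cofiber sequence. The resulting self-map of $X_{i+1}$ realizes $\theta$, because $E_*b_i$ is onto. If $i<2$, it commutes with $a_{i+1}$ up to homotopy by Lemma \ref{hurewicz}(1), and we may continue.
\end{proof}

We write $\theta$ for all of these self-maps. Identify $X_3$ with $I_3$, let $a_3$ be the identity, and set $X_4=X_5=I_{-1}=I_4=0$. Then we have cofiber sequences $X_i\to I_i\to X_{i+1}$ for $0\le i\le4$. Put $d_i=a_{i+1}b_i$ and
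\[
A_i=I_i\vee I_{i-1},\qquad 0\le i\le4 .
\]
By Lemma \ref{shifts} we may write $I_1=\Sigma^8E^{hSD_{16}}$ and $I_2=\Sigma^{40}E^{hSD_{16}}$, so the $A_i$ are the spectra of Theorem \ref{main}.

\begin{thm}\label{whole}
There are cofiber sequences $W_i\to A_i\to W_{i+1}$ for $0\le i\le4$, with $W_0\simeq L_{K(2)}S^0$ and $W_5=0$. The composite $A_i\to W_{i+1}\to A_{i+1}$ is given by
\[
(x,y)\mapsto(d_ix,\ \theta x-d_{i-1}y),
\]
and the sequence $0\to E_*\to E_*A_0\to\cdots\to E_*A_4\to0$ is exact.
\end{thm}

\begin{proof}
Let $W_i$ be the fiber of $(\theta,-b_{i-1})\colon X_i\vee I_{i-1}\to X_i$. Each of the three cofiber sequences
\[
X_i\to I_i\to X_{i+1},\qquad I_{i-1}\xrightarrow{=}I_{i-1}\to0,\qquad0\to I_i\xrightarrow{=}I_i
\]
maps to the first one. The maps are $\theta$, the map determined by $-b_{i-1}\colon I_{i-1}\to X_i$, and the map determined by $-1\colon I_i\to I_i$. Their sum is a map of cofiber sequences
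\[
\begin{CD}
X_i\vee I_{i-1}@>>>I_i\vee I_{i-1}\vee I_i@>>>X_{i+1}\vee I_i\\
@VV{(\theta,\,-b_{i-1})}V@VV{(\theta,\,-d_{i-1},\,-1)}V@VV{(\theta,\,-b_i)}V\\
X_i@>>>I_i@>>>X_{i+1}.
\end{CD}
\]
The fiber of the middle map is $A_i$, included by $(x,y)\mapsto(x,y,\theta x-d_{i-1}y)$. Taking vertical fibers gives the cofiber sequence $W_i\to A_i\to W_{i+1}$ and the formula for the composite. Clearly $W_5=0$.

Since $\ZZ_3[[Z]]$ is the power series ring on $z-1$, there is an exact sequence
\begin{equation}\label{center}
0\to E_*\to\cE(\ZZ_3)\xrightarrow{\theta}\cE(\ZZ_3)\to0 .
\end{equation}
The spectrum $W_0$ is the fiber of $z-1$ on $E^{hG}$. The natural map $E^{h\GG}\to E^{hG}$ is fixed by $z$, so it lifts to $W_0$, and the lift is an equivalence by \eqref{center}. Finally, $E_*A_\bullet$ is the total complex of $\theta\colon\cE(M_\bullet)\to\cE(M_\bullet)$. The complex $\cE(M_\bullet)$ is a resolution of $\cE(\ZZ_3)$, so by \eqref{center} the total complex is a resolution of $E_*$.
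\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Splicing the cofiber sequences of Theorem \ref{whole} gives the sequence of spectra. Consecutive maps compose to zero, and the sequence of Morava modules is exact. Put $W^i=\Sigma^{-i}W_i$, and also $W^{-1}=0$ and $A_{-1}=W_0$. The connecting maps give a filtered spectrum
\[
0=W^5\to W^4\to\cdots\to W^0\to W^{-1}=0
\]
with layers $W^i/W^{i+1}\simeq\Sigma^{-i}A_i$. Up to sign and suspension, adjacent layers are attached by the maps of our sequence. The spectra $T_i=W^0/W^{i+1}$ form the required tower.

Now let $-1\le j$ and $j+3\le k\le4$. The spectrum $W^{j+1}/W^k$ is filtered with layers $\Sigma^{-i}A_i$ for $j<i<k$. By the definition of Toda brackets in terms of filtered objects \cite{Cohen}, the composite
\[
\Sigma^{-j-1}A_j\to W^{j+1}\to W^{j+1}/W^k\to\Sigma W^k\to\Sigma^{1-k}A_k
\]
is, up to sign and suspension, an element of the bracket of the maps $A_j\to\cdots\to A_k$. It is zero, because its two middle maps are consecutive in a cofiber sequence.
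\end{proof}

\end{document}
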